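\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\OU}{\mathcal{U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Anytime-Valid Inference without Martingales: Longitudinal Outcomes and Regression-Adjusted Causal Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a typical online experiment a unit is randomized once, and its outcome keeps changing for as long as the experiment runs.
The estimation error is then, in general, not a martingale in any filtration, and the usual justification for confidence sequences fails.
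We prove that Ville's inequality holds for products of independent factors that are all revised at every look, provided each factor is positively dependent on its own past.
For cumulative outcomes, randomization alone supplies this property.
The empirical Bernstein confidence sequence for the treatment effect therefore remains valid in finite samples, with no widening, under arbitrary within-unit dependence.
Regression adjustment does carry a price.
We give a finite-sample confidence sequence for adjusted estimators with one additional logarithmic term, and show that no procedure can avoid this term or improve its constant.
For least squares with cluster-robust standard errors, we construct an effective sample size from the correlations between looks, and prove asymptotic time-uniform coverage with no restriction on within-unit dependence.
These results answer a conjecture of Lindon, Ham, Tingley and Bojinov for experiments with ongoing follow-up.
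Their robust statistic can have Type-I error arbitrarily close to one, but its form can be kept once the sample size is replaced by an effective one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study anytime-valid inference for randomized experiments and linear models in which the outcome of every enrolled unit continues to evolve.
An online experiment usually randomizes a user on arrival and then tracks a quantity such as revenue or viewing time since arrival.
At each look the analyst recomputes the treatment effect from the current totals of all users.
Part of the change between two looks comes from new users, and the rest comes from users who have already been counted.
Clinical trials with repeated measurements or recurrent events have the same structure.

However, confidence sequences are built for units that each deliver one finished observation.
\citet{lhtb} developed them for linear models with independent outcomes, and conjectured that the form of their heteroskedasticity-robust statistic would carry over to longitudinal and panel data.
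\citet{lindon} confirmed this when each unit enters the analysis only after its follow-up is complete.
Waiting for complete follow-up delays the detection of harm, and is impossible for open-ended metrics.
Without waiting, the standard argument is unavailable: \citet{lk} showed that even with one delayed event per unit, the error of the estimated treatment effect is in general not a martingale in any filtration.
Inflated false positive rates have been reported when ordinary sequential tests are applied to open-ended metrics \citep{spotify}.
We show that a martingale is not needed, and we determine when monitoring unfinished outcomes is free and what it costs otherwise.

Section~\ref{sec:background} fixes definitions and reviews earlier work.
Section~\ref{sec:ville} proves a Ville inequality for products of evolving factors.
Section~\ref{sec:exact} applies it to treatment effects in finite samples: cumulative outcomes can be monitored at no cost, while regression adjustment has a logarithmic cost whose constant we identify.
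Section~\ref{sec:ols} treats least squares under arbitrary within-unit dependence.
Section~\ref{sec:sharp} shows that the conjectured statistic fails without a correction, and characterizes the Gaussian dependence structures for which the variance is a valid substitute for the sample size.
Section~\ref{sec:examples} gives examples.
The longer proofs are in the supplementary material.

\section{Anytime-Valid Inference and Evolving Outcomes}
\label{sec:background}

The data are examined at finitely or infinitely many \textit{looks} $t=1,2,\dots$.
By look $t$ a finite number $n_t$ of units have entered.
Entry times are nonrandom, and a unit's data are set to zero before entry and at $t=0$.
A $1-\alpha$ \textit{confidence sequence} for targets $(\theta_t)$ is a sequence of intervals with $\P[\theta_t\in C_t \text{ for all } t]\ge1-\alpha$.
This guarantee covers every data-dependent stopping rule and makes no reference to a filtration.
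It is normally derived from \textit{Ville's inequality} \citep{ville}, which states that a nonnegative supermartingale with $L_0=1$ satisfies
\begin{equation}
\label{eq:ville}
\P[\exists t: L_t\ge\alpha^{-1}]\le\alpha .
\end{equation}
An \textit{$e$-process} is a nonnegative process with expectation at most one at every stopping time.

We use the normal mixtures of \citet{robbins}. Let $F_g$ be the law of $|N(0,1/g)|$, and put
\[
H_g(x,v)=\int_0^\infty e^{\lambda x-\lambda^2v/2}dF_g(\lambda),\qquad
G_g(x,v)=\sqrt{\frac{g}{g+v}}\exp\left\{\frac{x^2}{2(g+v)}\right\}.
\]
Then $2G_g(x,v)=H_g(x,v)+H_g(-x,v)$ and $H_g(-|x|,v)\le1$, so
\begin{equation}
\label{eq:twosided}
G_g(x,v)\ge\alpha^{-1}+\tfrac12\quad\Longrightarrow\quad H_g(|x|,v)\ge2\alpha^{-1}.
\end{equation}
For one coefficient with robust $t$-statistic $\hat Z$, the statistic of \citet{lhtb} is $G_g(\sqrt n\hat Z,n)$ in its Gaussian form.

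For outcomes observed once, \citet{howard} give finite-sample confidence sequences for treatment effects, and \citet{ws} and \citet{bibaut} give asymptotic ones.
Group sequential methods handle longitudinal outcomes through efficient estimators in a model for the repeated measurements, whose scores have independent increments \citep{kim}, or through the estimated joint normal law at a fixed number of looks \citep{slud}.
A union bound over looks is always available, but it degrades as looks become more frequent.

\section{Ville's Inequality and Positive Dependence}
\label{sec:ville}

Betting constructions multiply together one factor per unit, and fix that factor when the unit arrives \citep{betting}.
We allow every factor to change at every look.

\begin{theorem}
\label{thm:ville}
Let $\psi_1,\psi_2,\dots$ be independent real-valued processes and let $F$ be a probability measure on $[0,\infty)$.
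Let $M_i^\lambda(t)\ge0$ be an integrable nondecreasing function of $\psi_i(t)$, jointly measurable in $\lambda$, and equal to one at $t=0$ and before unit $i$ enters.
Suppose that
\begin{equation}
\label{eq:positive}
\E\left[\{M_i^\lambda(t+1)-M_i^\lambda(t)\}\,h(\psi_i(1),\dots,\psi_i(t))\right]\le0
\end{equation}
for all $i$, $\lambda$ and $t\ge0$, and all bounded measurable $h\ge0$ that are nonincreasing in each argument.
Then $L_t=\int\prod_iM_i^\lambda(t)\,dF(\lambda)$ satisfies \eqref{eq:ville}.
\end{theorem}

\begin{proof}
Taking $h=1$ gives $\E M_i^\lambda(t)\le1$, so by independence all products below are integrable.
Let $\tau$ be the first look with $L_t\ge\alpha^{-1}$. Changing one factor at a time gives
\[
L_{t+1}-L_t=\int\sum_i\{M_i^\lambda(t+1)-M_i^\lambda(t)\}\prod_{j<i}M_j^\lambda(t+1)\prod_{j>i}M_j^\lambda(t)\,dF(\lambda).
\]
In the $i$th term, condition on all units other than $i$.
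The two products become nonnegative constants, and $1\{\tau>t\}$ becomes a nonincreasing function of $\psi_i(1),\dots,\psi_i(t)$.
By \eqref{eq:positive}, $\E[(L_{t+1}-L_t)1\{\tau>t\}]\le0$.
Hence $\alpha^{-1}\P[\tau\le t]\le\E L_{\tau\wedge t}\le1$ for every $t$.
\end{proof}

A supermartingale would satisfy \eqref{eq:positive} for every $h\ge0$. Here a factor may drift upward, as long as it does so after high values.
The stopping argument is that of \citet{nw} for \textit{demimartingales}.
\citet{ming} prove Ville's inequality for demi-supermartingales and use it to optimize the combination of a fixed collection of $e$-values.
What we add is that the property passes from individual units to mixtures of their products, and that randomization creates it.

\begin{corollary}
\label{cor:tilt}
Let $T_i\sim\mathrm{Bernoulli}(\rho_i)$ be independent with joint law $P$, where $0<\rho_i<1$.
Let $Q_t^\lambda$ be the product of $\mathrm{Bernoulli}(\pi_i^\lambda(t))$ laws, where $\pi_i^\lambda(t)$ is nondecreasing in $t$ and equals $\rho_i$ at $t=0$ and before entry.
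Then $L_t=\int(dQ_t^\lambda/dP)\,dF(\lambda)$ satisfies \eqref{eq:ville}.
In particular, for nonnegative nondecreasing paths $a_i(t)$ and $x\ge0$,
\begin{equation}
\label{eq:hoeffding}
\P\Big[\exists t:\sum_i(T_i-\rho_i)a_i(t)\ge x+\tfrac18\sum_ia_i(t)^2\Big]\le e^{-x}.
\end{equation}
\end{corollary}

\begin{proof}
Take $\psi_i(t)=T_i$ and let $M_i^\lambda(t)$ be the likelihood ratio for unit $i$.
It is nondecreasing in $T_i$ because $\pi_i^\lambda(t)\ge\rho_i$.
Regarding $h$ as a function of $T_i$, the left side of \eqref{eq:positive} is $\{\pi_i^\lambda(t+1)-\pi_i^\lambda(t)\}\{h(1)-h(0)\}\le0$.
For \eqref{eq:hoeffding}, raise the log odds of unit $i$ by $a_i(t)$ and apply Hoeffding's lemma.
\end{proof}

In words, the stake on an assignment may be raised any number of times, as long as it is never lowered or reversed.
Theorem~\ref{thm:ville} also applies to sampling models.
If $\psi_i(t)\ge-B$ is a partial sum of mean-zero associated variables, then $1+\lambda\psi_i(t)$ satisfies \eqref{eq:positive} for $0\le\lambda\le1/B$ \citep{nw}.
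We do not claim that $L_t$ is an $e$-process, and confidence sequences do not require it to be one.

\section{Treatment Effects in Randomized Experiments}
\label{sec:exact}

Assignments $T_i\sim\mathrm{Bernoulli}(\rho_i)$ are independent and are the only source of randomness.
Unit $i$ has fixed potential outcome paths $y_i(1,t)$ and $y_i(0,t)$, of which we observe $y_i(t)=y_i(T_i,t)$.
Since the paths are arbitrary, no form of serial dependence or nonstationarity is excluded.
The target is
\[
\Delta_t=\sum_i\{y_i(1,t)-y_i(0,t)\},
\]
and dividing by $n_t$ gives the average treatment effect at look $t$.
Let $m_i(z,t)$ be fixed predictions, with residuals $\varepsilon_i(z,t)=y_i(z,t)-m_i(z,t)$. Define
\begin{gather*}
D_i(t)=\frac{T_i\,\varepsilon_i(1,t)}{\rho_i}-\frac{(1-T_i)\,\varepsilon_i(0,t)}{1-\rho_i},\\
\hat\Delta_t=\sum_i\{m_i(1,t)-m_i(0,t)+D_i(t)\},\qquad \hat V_t=\sum_iD_i(t)^2 .
\end{gather*}
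This is the augmented inverse probability weighted estimator.
Let $B_t>0$ be a known nondecreasing bound on $|D_i(t)|$, valid for all units and both assignments, and put
\[
\Psi_t(\lambda)=\frac{-\log(1-\lambda B_t)-\lambda B_t}{B_t^2}\le\frac{\lambda^2}{2(1-\lambda B_t)},\qquad 0\le\lambda<1/B_t .
\]

\subsection{Cumulative Outcomes}

Call a path \textit{cumulative} if it is nonnegative and nondecreasing in $t$.
Spending, usage, event counts and conversion indicators are all cumulative.

\begin{theorem}
\label{thm:cumulative}
Suppose the potential outcomes are cumulative and $m_i\equiv0$.
\begin{enumerate}
\item[(i)] For any probability measure $F$ on $(0,\infty)$, let
\[
E_t(x)=\int_{\lambda<1/B_t}\exp\{\lambda x-\Psi_t(\lambda)\hat V_t\}\,dF(\lambda).
\]
Then $E_t(\hat\Delta_t-\Delta_t)$ and $E_t(\Delta_t-\hat\Delta_t)$ each satisfy \eqref{eq:ville}.
Hence $\hat\Delta_t\pm u_t$, with $u_t=\inf\{x:E_t(x)\ge2/\alpha\}$, is a $1-\alpha$ confidence sequence for $\Delta_t$.
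\item[(ii)] Let $\rho_i=1/2$, and suppose $y_i(1,t)\le y_i(0,t)$ for all $i$ and $t$. Then, with no bound on the outcomes,
\[
\P\Big[\exists t:H_g\Big(\sum_i(2T_i-1)y_i(t),\ \sum_iy_i(t)^2\Big)\ge\alpha^{-1}\Big]\le\alpha .
\]
\end{enumerate}
\end{theorem}

For constant $B_t$, part (i) is the empirical Bernstein mixture boundary that \citet{howard} derived for outcomes observed once.
Part (ii) is the one-sided normal mixture test.
Both can be recomputed from current totals at every look, with no correction.
Nothing in the bounds depends on the spacing of the looks, so they also hold under continuous monitoring.
The proof of (i) rests on the observation that $1+\lambda D_i(t)$, divided by its mean, is a likelihood ratio whose odds increase with \textit{both} potential outcomes.

\subsection{The Price of Regression Adjustment}

Theorem~\ref{thm:cumulative} uses uncentered second moments, which can be much larger than residual variances.
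Subtracting predictions reduces the variance but destroys monotonicity.
We now allow arbitrary outcomes and predictions.
By conditioning, the predictions may be refitted at each look on any data that are independent of the assignments under analysis.
Let $W_t$ be a known bound satisfying
\[
\sum_i\bigg\{\sum_{s\le t}\bigg(\frac{|\varepsilon_i(1,s)-\varepsilon_i(1,s-1)|}{\rho_i}+\frac{|\varepsilon_i(0,s)-\varepsilon_i(0,s-1)|}{1-\rho_i}\bigg)\bigg\}^2\le W_t .
\]
For example, if $\rho_i=1/2$ and the outcomes and predictions are cumulative and at most $B_t/2$, then $W_t=16n_tB_t^2$ will do, however many looks are taken.

\begin{theorem}
\label{thm:adjusted}
Let $\omega(x)=8(x+e)\log^2(x+e)$, let $F$ be a probability measure on $(0,\infty)$, and put
\[
\bar E_t(x)=\int_{\lambda\le1/(2B_t)}\frac{\exp\{\lambda x-\Psi_t(\lambda)\hat V_t\}}{\omega(4\lambda^2W_t)}\,dF(\lambda),\qquad \bar u_t=\inf\{x:\bar E_t(x)\ge2/\alpha\}.
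\]
\begin{enumerate}
\item[(i)] For either sign, $\E\sup_t\bar E_t(\pm(\hat\Delta_t-\Delta_t))\le1$.
Hence both processes are $e$-processes in any filtration to which they are adapted, and $\hat\Delta_t\pm\bar u_t$ is a $1-\alpha$ confidence sequence.
\item[(ii)] Let $F$ have density $4/\{\lambda\,\omega(|\log\lambda|)\}$, and put
\[
\Gamma_t=\log(1/\alpha)+\log(e+|\log\hat V_t|)+\log(1+W_t/\hat V_t).
\]
For each $\eta\in(0,1)$ there is a constant $C_\eta$ such that
\[
\bar u_t\le(1+\eta)\sqrt{2\hat V_t\Gamma_t}\qquad\text{whenever}\quad C_\eta\le\Gamma_t\le\hat V_t/(C_\eta B_t^2).
\]
\end{enumerate}
\end{theorem}

The first two terms of $\Gamma_t$ are the familiar ones for outcomes observed once.
The third is the logarithm of the factor by which the residual variance falls below the unadjusted scale $W_t$.
Adjustment thus keeps all of its variance reduction apart from this logarithm.
The next result shows that the third term is necessary and that its constant is correct.

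\begin{theorem}
\label{thm:lower}
For each $K\ge2$ there is a class $\mathcal Y_K$ of cumulative potential outcomes with $K$ looks, $\rho_i=1/2$ and common cumulative predictions, on which $\hat V_t=V:=4\lceil\log^2K\rceil$ at every look, and $B_t=2$ and $W_t=16KV$ are valid bounds.
Fix $\alpha,\eta\in(0,1)$ and let $K\to\infty$.
Then Theorem~\ref{thm:adjusted} gives half-width at most $(1+o(1))\sqrt{2V\log K}$ at every look.
Conversely, for any procedure that is a $1-\alpha$ confidence sequence throughout $\mathcal Y_K$, there is a member of $\mathcal Y_K$ under which, with probability at least $1-\alpha-o(1)$, some interval has half-width at least $(1-\eta)\sqrt{2V\log K}$.
\end{theorem}

The lower bound applies to all procedures, whatever estimator they use.

\subsection{Comparison to \citet{lk}}

\citet{lk} consider the same target with a single delayed event per unit.
They find a martingale for each arm in its own filtration, and add two asymptotic boundaries.
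They also show that the only augmentations preserving those martingales depend on event times that are generally unobserved.
Our results differ in three ways.
First, each unit may have any number of events.
Second, the guarantees hold in finite samples and apply directly to the difference between arms.
Third, Theorem~\ref{thm:adjusted} permits arbitrary fixed predictions.
Their arm-wise intervals can still be narrower in particular experiments.
In probability theory, \citet{bm} bound the supremum of $\sum_i(2T_i-1)a_i(t)$ for monotone paths on a fixed interval by chaining, losing numerical constants.
Inequality \eqref{eq:hoeffding} has exactly the constants of the martingale case.

\section{Cluster-Robust Confidence Sequences for Linear Models}
\label{sec:ols}

We now refit a regression on all available data at every look, and give up finite-sample exactness.
Units are independent but need not be identically distributed.
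At look $t$, unit $i$ supplies a design matrix $\bm X_{it}$ with $k$ columns and a response vector $\bm y_{it}$.
Their dependence across $t$ is unrestricted, and earlier rows may be revised.
Assume that $\bm\Omega_t=\sum_i\E\bm X_{it}'\bm X_{it}$ is positive definite. For a fixed vector $\bm c$, the target is
\[
\theta_t=\bm c'\bm\gamma_t,\qquad\bm\gamma_t=\bm\Omega_t^{-1}\sum_i\E\bm X_{it}'\bm y_{it}.
\]
No linear model is assumed to hold.
Suppose, for instance, that current totals are regressed on an intercept, pre-treatment covariates and a treatment assigned with constant probability $\rho$.
Then $T_i-\rho$ is orthogonal to the other regressors, so the treatment coefficient is the average treatment effect among enrolled units.

Let $\hat{\bm\gamma}_t$ be the least squares estimate and $\hat\theta_t=\bm c'\hat{\bm\gamma}_t$. Define
\begin{gather*}
\hat\xi_{it}=\bm c'\Big(\sum_j\bm X_{jt}'\bm X_{jt}\Big)^{-1}\bm X_{it}'(\bm y_{it}-\bm X_{it}\hat{\bm\gamma}_t),\\
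\se_t^2=\sum_i\hat\xi_{it}^2,\qquad \hat r_{st}=\frac{\sum_i\hat\xi_{is}\hat\xi_{it}}{\se_s\,\se_t}.
\end{gather*}
Here $\se_t$ is the cluster-robust standard error of \citet{lz}, and $\hat r_{st}$ estimates the correlation between looks $s$ and $t$.
With independent outcomes this correlation is $\sqrt{n_s/n_t}$, so $\log(1/r^2)$ measures growth in log sample size.
We turn this into a definition.
Fix $\beta\in(0,\infty]$, and let $d(r)=\min\{\beta+1,\log(1/r^2)\}$ for $r>0$ and $d(r)=\beta+1$ for $r\le0$.
With $\ell_t=1+\log t$ and a tolerance $\kappa\ge0$, set
\begin{equation}
\label{eq:clock}
\hat\tau_1=0,\qquad\hat\tau_t=\max_{s<t}\left[\hat\tau_s+\{d(\hat r_{st})-\kappa/\ell_s^2\}_+\right].
\end{equation}
We call $\exp(\hat\tau_t)$ the \textit{effective sample size} relative to the first look.
The cap in $d$ keeps it finite when two looks are uncorrelated or negatively correlated.

To state the assumptions, write $\bm\varepsilon_{it}=\bm y_{it}-\bm X_{it}\bm\gamma_t$ and $\sigma_t^2=\sum_i\E(\bm c'\bm\Omega_t^{-1}\bm X_{it}'\bm\varepsilon_{it})^2$, assumed positive and finite.
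The normalized scores and leverages are
\[
\bm S_{it}=\frac{\|\bm\Omega_t^{-1/2}\bm c\|}{\sigma_t}\bm\Omega_t^{-1/2}\bm X_{it}'\bm\varepsilon_{it},\qquad
\bm A_{it}=\bm\Omega_t^{-1/2}\bm X_{it}'\bm X_{it}\bm\Omega_t^{-1/2}.
\]
Let $\xi_{it}=\bm c'\bm\Omega_t^{-1}\bm X_{it}'\bm\varepsilon_{it}/\sigma_t$ and $r_{st}=\sum_i\E\xi_{is}\xi_{it}$.
We consider a sequence of experiments in which $k$ is fixed, $\sup_t\sum_i\E\|\bm S_{it}\|^2$ is bounded, and
\begin{equation}
\label{eq:lyapunov}
\Lambda:=\sum_i\E\zeta_i^3\to0,\qquad\text{where}\quad\zeta_i=\sup_t\ell_t^2\big(\|\bm S_{it}\|+\|\bm A_{it}\|^{1/2}\big).
\end{equation}
This Lyapunov condition says that no unit dominates.
Suppose, for example, that $\|\bm S_{it}\|+\|\bm A_{it}\|^{1/2}\le\Xi_in_t^{-\nu}$ with $\nu>1/3$ and $\E\Xi_i^3$ uniformly bounded, the typical rate being $\nu=1/2$.
If $t$ is at most a fixed power of $n_t$, then \eqref{eq:lyapunov} holds as $n_1\to\infty$, even with infinitely many looks.

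Let $\OU$ be the stationary Gaussian process with mean zero and covariance $e^{-|u-v|/2}$.
For a positive continuous function $b$ on $[0,\infty)$, put
\[
\bar\alpha(b)=2\sum_{j\ge0}\P\Big[\sup_{j\beta\le u<(j+1)\beta}\OU(u)/b(u)\ge1\Big].
\]
When $\beta=\infty$ there is a single term, with the supremum over $[0,\infty)$.

\begin{theorem}
\label{thm:ols}
Under the assumptions above, fix $\beta$ and a continuous $b\ge1$ such that $\bar\alpha((1-\eta)b)<\infty$ for some $\eta>0$.
\begin{enumerate}
\item[(i)] If nonrandom numbers $\tau_t\ge0$ satisfy $\tau_t-\tau_s\ge d(r_{st})$ for all $s<t$, then
\[
\limsup\P\big[\exists t:|\hat\theta_t-\theta_t|\ge\se_t\,b(\tau_t)\big]\le\bar\alpha(b).
\]
\item[(ii)] If $\beta<\infty$, $b$ is nondecreasing and $\kappa\to0$ (or $\kappa=0$), the same bound holds with $\hat\tau_t$ in place of $\tau_t$.
\item[(iii)] If $\beta<\infty$ and $\kappa/\Lambda^{2/3}\to\infty$, then for any $(\tau_t)$ as in (i), $\P[\hat\tau_t\le\tau_t\text{ for all }t]\to1$.
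\end{enumerate}
\end{theorem}

Part (ii) gives a procedure that needs no knowledge of the dependence.
Part (iii) says that, with a suitable tolerance, it is no wider than the procedure that knows the correlations.
The proof combines the smooth-maximum form of Lindeberg's method \citep{chatterjee,cck} with the comparison inequality of \citet{slepian}.
Both tools are classical.
We weight the smoothing by look in order to cover an infinite horizon, and we bound the random sequence $\hat\tau_t$ below by a nonrandom one.

\subsection{Choosing the Boundary}
\label{sec:boundary}

Three choices are useful. The claims below are verified in Appendix~\ref{app:boundary}.

First, suppose positive numbers $N_t$ satisfy $r_{st}\ge\sqrt{N_s/N_t}$ for $s<t$, and hold $g/N_1$ fixed.
Let $\hat Z_t=(\hat\theta_t-\theta_t)/\se_t$. Part (i) with $\beta=\infty$ gives
\begin{equation}
\label{eq:conjecture}
\limsup\P\Big[\exists t:G_g(\sqrt{N_t}\,\hat Z_t,N_t)\ge\alpha^{-1}+\tfrac12\Big]\le\alpha .
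\end{equation}
So the form conjectured by \citet{lhtb} is valid with $N_t$ in place of $n$, after raising the threshold from $20$ to $20.5$ when $\alpha=0.05$.

Second, the boundary $b(u)=\sqrt{a^2+u}$ of \citet{rs}, with $a\ge1$, is nondecreasing and so can be used with $\hat\tau_t$. It satisfies
\begin{equation}
\label{eq:rs}
\bar\alpha(b)\le\sum_{j\ge0}q\big(\sqrt{a^2+j\beta}\big),\qquad q(a)=2\left\{1-\Phi(a)+a\phi(a)+\frac{\phi(a)^2}{\Phi(a)}\right\},
\end{equation}
where $\Phi$ and $\phi$ are the standard normal distribution function and density.
With $\beta=10$ and $a^2=7.9$ the sum is below $0.049$, so
\[
\hat\theta_t\pm\se_t\sqrt{7.9+\hat\tau_t}
\]
has asymptotic time-uniform coverage of at least $95\%$.
The corresponding constant for independent outcomes is $7.81$.

Third, for $\delta>0$ and $\beta<\infty$, the boundary $b(u)^2=a^2+(2+\delta)\log(1+u)$ has $\bar\alpha(b)\le\alpha$ once $a$ is large enough.
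It suits rolling-window metrics, for which $\hat\tau_t$ grows linearly.
Since $\hat\tau_t\le(\beta+1)t$, its square is never more than $(2+\delta)\log t+O(1)$.

\section{When Is a Correction Needed?}
\label{sec:sharp}

Neither the number of units nor the number of rows can serve as $N_t$ in general, even for bounded daily outcomes.

\begin{proposition}
\label{prop:counter}
Enroll $n$ units at once, with $\rho_i=1/2$.
In both arms let the outcome on day $t$ be $2+U_{it}-U_{i,t-1}$, where $U_{i0}=0$ and the other $U_{it}$ are independent symmetric signs.
Let $\hat Z_t$ be the cluster-robust $t$-statistic for treatment when the first $t$ days are regressed on an intercept and treatment.
Let $N_t=n$ or $N_t=nt$, and hold $g/n$ fixed. Then for every $\alpha\in(0,1)$,
\[
\lim_{K\to\infty}\lim_{n\to\infty}\P\big[\exists t\le K:G_g(\sqrt{N_t}\,\hat Z_t,N_t)\ge\alpha^{-1}\big]=1 .
\]
\end{proposition}

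The remaining natural candidate is the variance of the accumulated error, and for this there is an exact criterion.
Let units have independent centered Gaussian error paths $\psi_i(a)$, indexed by age $a=0,1,\dots$, with $\psi_i(0)=0$ and common covariance $\Sigma(a,a')$.
A \textit{schedule} specifies nonrandom ages $a_i(t)$, nondecreasing in $t$, of which finitely many are nonzero at each look.
Put $X_t=\sum_i\psi_i(a_i(t))$.

\begin{theorem}
\label{thm:iff}
Fix $\alpha\in(0,1)$. The bound $\P[\exists t:H_g(X_t,\Var X_t)\ge\alpha^{-1}]\le\alpha$ holds for every schedule and every $g>0$ if and only if
\begin{equation}
\label{eq:iff}
\Sigma(a,a')\ge\Sigma(a,a)\qquad\text{for all }a\le a' .
\end{equation}
\end{theorem}

Condition \eqref{eq:iff} says that a unit's future increments are nonnegatively correlated with its current total.
Independent increments give equality, so the classical setting lies exactly on the edge of the region of validity.

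\section{Examples}
\label{sec:examples}

Suppose there is no treatment effect, units are identically distributed, and current totals are regressed on an intercept and treatment.
In each row below, a direct covariance calculation gives $r_{st}=\sqrt{N_s/N_t}$.

\begin{center}
\begin{tabular}{ll}
\toprule
Outcome & $N_t$\\
\midrule
One observation per unit & $n_t$\\
Fixed cohort, i.i.d.\ daily outcomes & $t$\\
Fixed cohort, unit effect (variance $\sigma_0^2$) plus daily noise ($\sigma^2$) & $(\sigma_0^2+\sigma^2/t)^{-1}$\\
Fixed cohort, converted by day $t$ with probability $p_t$ & $p_t/(1-p_t)$\\
\bottomrule
\end{tabular}
\end{center}

In the second row the number of units is constant, yet the effective sample size grows.
In the third the number of rows grows, yet the effective sample size is bounded.
If $\sigma=\sigma_0$, the critical value $\{7.9+\log(N_t/N_1)\}^{1/2}$ never exceeds $2.94$.
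In the fourth row the centered outcome violates \eqref{eq:iff}, because a unit that has converted cannot convert again.
The outcome is nevertheless cumulative, so Theorem~\ref{thm:cumulative} applies to the unadjusted estimator without correction.

\section{Conclusion}
\label{sec:conclusion}

Anytime-valid inference does not require a unit's outcome to be final.
For cumulative outcomes, randomization gives the classical finite-sample boundaries with no loss.
Regression adjustment adds a logarithmic term that no method can avoid in the worst case.
For least squares, an effective sample size computed from the fitted scores restores time-uniform coverage under any within-unit dependence.

Several limitations remain.
We assume independent, non-adaptive assignment and no interference between units.
The finite-sample intervals need known bounds on the residuals, and predictions that do not depend on the assignments being analyzed.
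The result for in-sample least squares is asymptotic and covers one contrast at a time.
We have not studied its small-sample accuracy.

\appendix
\newpage
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\section{Proofs for Section \ref{sec:exact}}

Let $\mu_i(t)=\E D_i(t)=\varepsilon_i(1,t)-\varepsilon_i(0,t)$, so that $\hat\Delta_t-\Delta_t=\sum_i\{D_i(t)-\mu_i(t)\}$.
For $\lambda B_t<1$, the ratio $\{1+\lambda D_i(t)\}/\{1+\lambda\mu_i(t)\}$ is positive with mean one.
It is therefore the likelihood ratio of a Bernoulli law for $T_i$, whose log odds exceed those of $\rho_i$ by
\begin{equation}
\label{eq:logodds}
\vartheta_i(t)=\log\left(1+\frac{\lambda\varepsilon_i(1,t)}{\rho_i}\right)-\log\left(1-\frac{\lambda\varepsilon_i(0,t)}{1-\rho_i}\right).
\end{equation}
Let $Q_t^\lambda$ be the product of these laws, and let $L_t^\lambda=dQ_t^\lambda/dP$.
Because $\{x-\log(1+x)\}/x^2$ is decreasing on $(-1,\infty)$, we have $\log(1+\lambda D)\ge\lambda D-\Psi_t(\lambda)D^2$ for $D\ge-B_t$ \citep{fan}.
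Together with $1+\lambda\mu\le e^{\lambda\mu}$, this gives
\begin{equation}
\label{eq:fan}
\exp\{\lambda(\hat\Delta_t-\Delta_t)-\Psi_t(\lambda)\hat V_t\}\le L_t^\lambda .
\end{equation}
Interchanging the arms reverses the sign of $\hat\Delta_t-\Delta_t$, so it suffices to treat one sign.

\subsection{Proof of Theorem \ref{thm:cumulative}}

(i) Here $\varepsilon_i=y_i$ is cumulative, so \eqref{eq:logodds} is nonnegative and nondecreasing in $t$ while $\lambda B_t<1$.
Once $\lambda B_t\ge1$, hold $Q_t^\lambda$ at its last value, with $Q_0^\lambda=P$.
Corollary~\ref{cor:tilt} applies to $\int L_t^\lambda\,dF(\lambda)$, which dominates $E_t(\hat\Delta_t-\Delta_t)$ by \eqref{eq:fan}.
A union bound over the two signs gives the confidence sequence.

(ii) For real $x$ we have $e^{x-x^2/2}\le e^x/\cosh x=1+\tanh x$, and the right side is increasing.
By hypothesis, $(2T_i-1)y_i(t)\le(2T_i-1)y_i(0,t)$. The statistic is therefore at most
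\[
\int\prod_i\big[1+(2T_i-1)\tanh\{\lambda y_i(0,t)\}\big]\,dF_g(\lambda).
\]
Apply Corollary~\ref{cor:tilt} with $\pi_i^\lambda(t)=[1+\tanh\{\lambda y_i(0,t)\}]/2$. \qed

\subsection{Proof of Theorem \ref{thm:adjusted}}

(i) Fix $\lambda$, and consider only looks with $\lambda B_t\le1/2$.
The logarithms in \eqref{eq:logodds} then have arguments at least $1/2$, where the logarithm is $2$-Lipschitz.
Write $\bm\vartheta(t)=\bm a(t)-\bm b(t)$, where $a_i(t)$ and $b_i(t)$ accumulate the upward and downward moves of $\vartheta_i$.
These paths are cumulative, and by the definition of $W_t$,
\[
w_t:=\|\bm a(t)\|^2+\|\bm b(t)\|^2\le4\lambda^2W_t .
\]
For an integer $j\ge0$, let $I_j$ be the set of looks with $j\le w_t<j+1$. If $I_j$ is nonempty, let $s$ be its first element.
For $t\in I_j$, monotonicity gives $\|\bm a(t)-\bm a(s)\|^2\le\|\bm a(t)\|^2-\|\bm a(s)\|^2\le1$, and likewise for $\bm b$.
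This way of cutting a monotone path is also used by \citet{bm}.

Under $Q_s^\lambda$ the assignments are independent Bernoulli variables, with mean vector $\bm\pi$, say.
The cumulant generating function of a centered variable is nonnegative, so for $t\in I_j$,
\[
L_t^\lambda/L_s^\lambda\le\exp\langle\bm T-\bm\pi,\bm\vartheta(t)-\bm\vartheta(s)\rangle\le e^{R_1+R_2},
\]
where
\[
R_1=\sup_{t\in I_j}\langle\bm T-\bm\pi,\bm a(t)-\bm a(s)\rangle,\qquad
R_2=\sup_{t\in I_j}\langle\bm\pi-\bm T,\bm b(t)-\bm b(s)\rangle .
\]
Apply \eqref{eq:hoeffding} under $Q_s^\lambda$ to the paths $4\{a_i(t)-a_i(s)\}$.
This gives $Q_s^\lambda[4R_1>x+2]\le e^{-x}$ for $x\ge0$, and hence $\E_{Q_s^\lambda}e^{2R_1}\le2e$.
The same bound holds for $R_2$, on replacing $T_i$ by $1-T_i$. By the Cauchy--Schwarz inequality,
\[
\E\sup_{t\in I_j}L_t^\lambda=\E_{Q_s^\lambda}\sup_{t\in I_j}L_t^\lambda/L_s^\lambda\le2e .
\]
Since $\omega$ is increasing and $\int_0^\infty dx/\omega(x)=1/8$,
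\[
\E\sup_t\frac{L_t^\lambda}{\omega(4\lambda^2W_t)}\le\sum_{j\ge0}\frac{2e}{\omega(j)}\le2e\left(\frac1{8e}+\frac18\right)<1 .
\]
Now use \eqref{eq:fan} and integrate over $\lambda$. Markov's inequality gives the coverage statement.

(ii) Drop the index $t$. Put $\lambda_0=\sqrt{2\Gamma/\hat V}$, $\delta=\eta/5$ and $x=(1+\eta)\sqrt{2\hat V\Gamma}$.
We restrict the integral to $\lambda\in[(1-\delta)\lambda_0,\lambda_0]$.
For $C_\eta$ large, these $\lambda$ satisfy $\lambda B\le1/2$ and $\Psi(\lambda)\le(1+\delta)\lambda^2/2$. Therefore
\[
\lambda x-\Psi(\lambda)\hat V\ge\{2(1-\delta)(1+\eta)-(1+\delta)\}\Gamma\ge(1+\eta)\Gamma .
\]
On the same interval, $\log\omega(4\lambda^2W)\le\log\omega(8\Gamma W/\hat V)\le\log(1+W/\hat V)+O(\log\Gamma)$.
Also $|\log\lambda|\le|\log\hat V|+O(\log\Gamma)$, so the logarithm of the $F$-mass of the interval is at least $-\log(e+|\log\hat V|)-O(\log\Gamma)$.
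The implied constants depend only on $\eta$. Combining these bounds,
\[
\log\bar E(x)\ge\log(1/\alpha)+\eta\Gamma-O(\log\Gamma)\ge\log(2/\alpha)
\]
once $\Gamma$ is large. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

\subsubsection*{Step 1: The Class}
Enroll $K$ groups of $n=\lceil\log^2K\rceil$ units at the first look.
For a unit in group $j$, the outcomes and predictions in both arms equal $0$ before look $j$ and $2$ after it.
At look $j$ both predictions equal $1$, and each potential outcome is either $0$ or $2$.
Let $\mathcal Y_K$ consist of all such arrays.
At look $j$ only group $j$ has nonzero residuals, and these are $\pm1$.
Hence $\hat V_j=4n=V$, and $B_t=2$ and $W_t=64nK=16KV$ are valid bounds.
We have $\Gamma_t=(1+o(1))\log K=o(V)$, so the upper bound follows from Theorem~\ref{thm:adjusted}(ii).

\subsubsection*{Step 2: A Prior}
Let $\delta=\eta/2$ and $h=(1-\delta)\sqrt{2\log K/n}$, so that $h\to0$ and $nh\to\infty$.
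Make each group \textit{active} independently with probability $1/2$.
In an active group $j$, draw the pairs $(y_i(1,j),y_i(0,j))$ independently, equal to $(2,0)$ with probability $2h$, and to $(2,2)$ or $(0,0)$ with probability $1/2-h$ each.
In an inactive group do the same with $h=0$.

Call a unit in group $j$ a \textit{success} if $D_i(j)>0$.
The full data are equivalent to the assignments and the success indicators.
Given the assignments, the indicators are i.i.d.\ Bernoulli$(1/2+h)$ in an active group and Bernoulli$(1/2)$ in an inactive group.
Call a group \textit{ambiguous} if its number of successes is
\[
s^\star=\left\lceil\frac{-n\log(1-2h)}{\log\{(1+2h)/(1-2h)\}}\right\rceil=n\left\{\frac12+\frac{(1+o(1))h}{2}\right\}.
\]
At this count, the likelihood ratio of active to inactive is $1+O(h)$.
A binomial probability is at least $(n+1)^{-1}e^{-n\mathrm{KL}}$, where $\mathrm{KL}$ is the divergence between the empirical and true Bernoulli laws.
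So each group is ambiguous with probability at least
\[
\frac{\exp\{-(1+o(1))nh^2/2\}}{2(n+1)}=K^{-(1-\delta)^2+o(1)} .
\]
The number $J$ of ambiguous groups therefore tends to infinity in probability.

\subsubsection*{Step 3: Posterior Coverage}
Given the data and any auxiliary randomization, $\Delta_1,\dots,\Delta_K$ are independent.
If group $j$ is ambiguous, it is inactive with probability $1/2+o(1)$, in which case $\Delta_j=0$.
Otherwise $\Delta_j/2$ is binomial with $s^\star$ trials and success probability $4h/(1+2h)$.
Its mean is then $(1+o(1))2nh\to\infty$, so $\Delta_j\ge4nh(1-\delta)$ with probability $1-o(1)$.
Thus, for large $K$, any interval of half-width less than $2nh(1-\delta)$ has posterior coverage at most $2/3$.

The probability that all $K$ intervals are this short and all cover is at most $\E(2/3)^J\to0$.
All cover with probability at least $1-\alpha$, so with probability at least $1-\alpha-o(1)$ some half-width is at least
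\[
2nh(1-\delta)=(1-\delta)^2\sqrt{2V\log K}\ge(1-\eta)\sqrt{2V\log K}.
\]
This holds on average over the prior, and hence for some array in $\mathcal Y_K$. \qed

\section{Proofs for Section \ref{sec:ols}}

We use two Gaussian comparisons.
\citet{slepian}: if centered Gaussian vectors $\bm Z$ and $\bm Z'$ have equal variances and $\Cov(Z_s,Z_t)\ge\Cov(Z_s',Z_t')$ for all $s,t$, then $\P[\exists t:Z_t>x_t]\le\P[\exists t:Z_t'>x_t]$ for all $(x_t)$, and likewise with $\ge x_t$.
\citet{anderson}: adding a positive semidefinite matrix to the covariance of a centered Gaussian vector cannot increase the probability of a symmetric convex set.
Bounds over infinitely many looks follow from finite horizons by monotone convergence.

\begin{lemma}
\label{lem:maximal}
Let $Y_{ist}$, $s\le t$, be integrable, independent across $i$, and zero unless unit $i$ has entered by look $t$.
Let $R=\sup_{s\le t}(\ell_t\sum_iY_{ist}^2)^{1/2}$. Then for a universal constant $C$,
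\[
\E\sup_{s\le t}\Big|\sum_i(Y_{ist}-\E Y_{ist})\Big|\le C\,\E R .
\]
\end{lemma}

\begin{proof}
By symmetrization, the left side is at most twice the expected supremum of the sums with independent random signs attached to the $Y_{ist}$.
Condition on the $Y_{ist}$. By Hoeffding's inequality, that supremum exceeds $xR$ with probability at most $\sum_t2te^{-x^2\ell_t/2}\le Ce^{-x^2/2}$ for $x\ge3$.
Integrate over $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ols}}

\subsubsection*{Step 1: Uniform Linearization}
Let $\bm A_t=\sum_i\bm A_{it}$, $\bm S_t=\sum_i\bm S_{it}$ and $\xi_t=\sum_i\xi_{it}$. Then $\E\bm A_t=\bm I$ and $\E\bm S_t=\bm 0$.
Note that $\E(\sum_i\zeta_i^4)^{1/2}\le\E(\sum_i\zeta_i^3)^{2/3}\le\Lambda^{2/3}$.
Apply Lemma~\ref{lem:maximal} to the entries of $\ell_t^3\bm A_{it}$ and of $\ell_s^2\bm S_{is}\bm S_{it}'$, all of which are bounded by $\zeta_i^2/\ell_t$. This gives
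\begin{equation}
\label{eq:moments}
\E\sup_t\ell_t^3\|\bm A_t-\bm I\|+\E\sup_{s\le t}\ell_s^2\Big\|\sum_i(\bm S_{is}\bm S_{it}'-\E\bm S_{is}\bm S_{it}')\Big\|=O(\Lambda^{2/3}).
\end{equation}
In particular $\E\sup_t\sum_i\|\bm S_{it}\|^2=O(1)$.
Applying the lemma to the entries of $\ell_t^{-1/2}\bm S_{it}$ then gives $\sup_t\ell_t^{-1/2}\|\bm S_t\|=O_p(1)$.
By \eqref{eq:moments}, all the $\bm A_t$ are invertible with probability tending to one.

Let $\bm v_t=\bm\Omega_t^{-1/2}\bm c/\|\bm\Omega_t^{-1/2}\bm c\|$, so that $\xi_{it}=\bm v_t'\bm S_{it}$. The least squares formulas read
\[
(\hat\theta_t-\theta_t)/\sigma_t=\bm v_t'\bm A_t^{-1}\bm S_t,\qquad
\hat\xi_{it}/\sigma_t=\bm v_t'\bm A_t^{-1}(\bm S_{it}-\bm A_{it}\bm A_t^{-1}\bm S_t).
\]
The first identity gives $\sup_t|(\hat\theta_t-\theta_t)/\sigma_t-\xi_t|=o_p(1)$. The second gives
\begin{align*}
\Big\{\sum_i(\hat\xi_{it}/\sigma_t-\xi_{it})^2\Big\}^{1/2}
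&\le\|\bm A_t^{-1}-\bm I\|\Big(\sum_i\|\bm S_{it}\|^2\Big)^{1/2}+\|\bm A_t^{-1}\|^2\|\bm S_t\|\,\ell_t^{-4}\Big(\sum_i\zeta_i^4\Big)^{1/2}\\
&=O_p(\Lambda^{2/3})\,\ell_t^{-3},
\end{align*}
uniformly in $t$. Combining this with \eqref{eq:moments} and $r_{tt}=1$,
\begin{equation}
\label{eq:correlations}
\sup_t|\se_t/\sigma_t-1|+\sup_{s<t}\ell_s^2|\hat r_{st}-r_{st}|=O_p(\Lambda^{2/3}).
\end{equation}

\subsubsection*{Step 2: Gaussian Approximation at All Looks}
Let $(Z_t)$ be a centered Gaussian process with covariance $r_{st}$.
We claim that for $\eta>0$ and any nonrandom levels $x_t>\eta$,
\begin{equation}
\label{eq:lindeberg}
\P[\exists t:|\xi_t|\ge x_t]\le\P[\exists t:|Z_t|>x_t-\eta]+C\Lambda/\eta^3 .
\end{equation}
Fix a horizon $K$, and a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put
\[
f(\bm z)=\chi\Big(\log\sum_{t\le K}\big[e^{3\ell_t(z_t-x_t)/\eta}+e^{3\ell_t(-z_t-x_t)/\eta}\big]\Big).
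\]
If some $|z_t|\ge x_t$ then $f=1$. If every $|z_t|\le x_t-\eta$ then $f=0$, because $2\sum_te^{-3\ell_t}<e^{-1}$.
In a direction $\bm w$, the derivatives of the logarithm are cumulants of a variable bounded by $3\max_t\ell_t|w_t|/\eta$.
Hence the third derivative of $f$ in that direction is at most $C(\max_t\ell_t|w_t|/\eta)^3$ in absolute value, with $C$ independent of $K$.

Since $\E\xi_t=0$, we have $\xi_t=\sum_i(\xi_{it}-\E\xi_{it})$.
Replace these centered vectors, one unit at a time, by independent centered Gaussian vectors $(Z_{it})_t$ with the same covariances.
In each replacement the Taylor terms of first and second order agree.
For the remainders, $\max_t\ell_t|\xi_{it}-\E\xi_{it}|\le\zeta_i+\E\zeta_i$.
Also $\Var Z_{it}\le\E\zeta_i^2/\ell_t^4$, so a union bound gives $\E\max_t(\ell_t|Z_{it}|)^3\le C\,\E\zeta_i^3$.
The total error is therefore at most $C\Lambda/\eta^3$.

The process $\sum_iZ_{it}$ has covariance $r_{st}-\sum_i\E\xi_{is}\,\E\xi_{it}$.
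Anderson's inequality lets us replace it by $Z_t$. Letting $K\to\infty$ proves \eqref{eq:lindeberg}.

\subsubsection*{Step 3: Comparison with $\OU$}
We prove (i) under a weaker hypothesis. Suppose $\tau_t\ge0$ is nonrandom and nondecreasing, with
\begin{equation}
\label{eq:relaxed}
\tau_t-\tau_s\ge d(r_{st})-\delta_s\quad(s<t),\qquad\delta_s=\delta/\ell_s^2,
\end{equation}
where $0<\delta<1$ and $\delta\to0$ along the sequence of experiments.
Write $b_t=b(\tau_t)\ge1$ and fix $\eta\in(0,1/4)$. By Steps 1 and 2,
\begin{align*}
\P[\exists t:|\hat\theta_t-\theta_t|\ge\se_tb_t]&\le\P[\exists t:|\xi_t|\ge(1-2\eta)b_t]+o(1)\\
&\le\P[\exists t:|Z_t|>(1-3\eta)b_t]+o(1).
\end{align*}
Group the looks into blocks according to the interval $[j\beta,(j+1)\beta)$ that contains $\tau_t$.
If $s<t$ lie in one block, \eqref{eq:relaxed} gives $d(r_{st})<\beta+1$.
The cap in $d$ is then inactive, so $r_{st}\ge\exp\{-(\tau_t-\tau_s+\delta_s)/2\}$.
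Let $Z_t^\circ$ be independent standard normal variables, independent of $\OU$, and put
\[
Z_t'=e^{-\delta_t/2}\,\OU(\tau_t)+(1-e^{-\delta_t})^{1/2}Z_t^\circ .
\]
This process has unit variances, and within a block its correlations are at most $r_{st}$.
If $Z_t'>(1-3\eta)b_t$, then either $\OU(\tau_t)>(1-4\eta)b_t$ or $Z_t^\circ>\eta\ell_t/\sqrt\delta$.
Use symmetry, apply Slepian's inequality within each block, and sum over blocks:
\[
\P[\exists t:|Z_t|>(1-3\eta)b_t]\le\bar\alpha((1-4\eta)b)+2\sum_te^{-\eta^2\ell_t^2/(2\delta)} .
\]
The last sum tends to zero with $\delta$.
Finally, $\bar\alpha((1-4\eta)b)\to\bar\alpha(b)$ as $\eta\downarrow0$, by dominated convergence. This proves (i).

\subsubsection*{Step 4: The Estimated Effective Sample Size}
For $\beta<\infty$, the function $d$ is Lipschitz with constant $2e^{(\beta+1)/2}$.
By \eqref{eq:correlations},
\[
\sup_{s<t}\ell_s^2|d(\hat r_{st})-d(r_{st})|=O_p(\Lambda^{2/3}).
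\]
Let $\delta=\kappa+\Lambda^{1/3}$, and define nonrandom $\tau_t^\circ$ by the recursion \eqref{eq:clock} with $r_{st}$ and $\delta$ in place of $\hat r_{st}$ and $\kappa$.
Then $\tau^\circ_t$ is nondecreasing and satisfies \eqref{eq:relaxed}.
With probability tending to one, $d(\hat r_{st})-\kappa/\ell_s^2\ge d(r_{st})-\delta/\ell_s^2$ for all $s<t$.
On this event, induction gives $\hat\tau_t\ge\tau_t^\circ$ for all $t$, and so $b(\hat\tau_t)\ge b(\tau_t^\circ)$.
Step 3 now proves (ii).

If $\kappa/\Lambda^{2/3}\to\infty$, then with probability tending to one, $d(\hat r_{st})-\kappa/\ell_s^2\le d(r_{st})$ for all $s<t$.
Induction gives $\hat\tau_t\le\tau_t$, which proves (iii). \qed

\subsection{The Boundaries of Section \ref{sec:boundary}}
\label{app:boundary}

For any $N_1>0$ we may write $\OU(u)=\mathsf B(v)/\sqrt v$ with $v=N_1e^u$, where $\mathsf B$ is a standard Brownian motion.
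For the first two boundaries $\OU(u)/b(u)\to0$ almost surely, by the law of the iterated logarithm, so a supremum of at least one is attained.

For \eqref{eq:conjecture}, take $\tau_t=\log(N_t/N_1)$ and define $b(u)>0$ by $G_g(\sqrt v\,b(u),v)=\alpha^{-1}+1/2$.
Then $b(u)^2\ge(1+g/v)\log(1+v/g)\ge1$.
By \eqref{eq:twosided} and Ville's inequality for the martingale $H_g(\mathsf B(v),v)$, we have $\bar\alpha(b)\le\alpha$.

For \eqref{eq:rs} we follow \citet{rs}, with $N_1=1$. Put $z=\mathsf B(v)/\sqrt v$ and
\[
M(v)=\int_0^\infty e^{\lambda\mathsf B(v)-\lambda^2v/2}\,d\lambda=v^{-1/2}\Phi(z)/\phi(z).
\]
If $z\ge\sqrt{a^2+\log v}$ for some $v\ge1$, then $M(v)\ge\Phi(a)/\phi(a)$.
By Ville's inequality conditional on $\mathsf B(1)$, this happens with probability at most
\[
\E\min\{1,M(1)\phi(a)/\Phi(a)\}=q(a)/2 .
\]
Applying this from the start of each block, by stationarity, gives \eqref{eq:rs}.

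The same bound shows that $\P[\sup_{u\le\beta}\OU(u)\ge x]\le q(\sqrt{x^2-\beta})/2=O(xe^{-x^2/2})$ for large $x$.
Summing over blocks shows that $\bar\alpha((1-\eta)b)<\infty$ for the second and third boundaries when $\eta$ is small.
It also shows that $\bar\alpha(b)\to0$ as $a\to\infty$ for the third.

\section{Proofs for Section \ref{sec:sharp}}

\subsection{Proof of Proposition \ref{prop:counter}}

The total of unit $i$ after $t$ days is $2t+U_{it}$, and $\hat Z_t$ equals the robust $t$-statistic computed from these totals.
Hence $\hat Z_t=n^{-1/2}\sum_i(2T_i-1)U_{it}+o_p(1)$, and $\hat Z_1,\dots,\hat Z_K$ converge jointly to independent standard normal variables.
Rejection occurs when
\[
\hat Z_t^2\ge(1+g/N_t)\log\{(1+N_t/g)/\alpha^2\}.
\]
The right side does not depend on $n$ and is at most $\log t+C$.
Since $\sum_t\P[\chi_1^2\ge\log t+C]=\infty$, the limiting rejection probability tends to one with $K$. \qed

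\subsection{Proof of Theorem \ref{thm:iff}}

\subsubsection*{Sufficiency}
Let $V_t=\Var X_t$. For $s<t$, \eqref{eq:iff} gives $\Cov(X_s,X_t)\ge V_s$, and the Cauchy--Schwarz inequality then gives $V_t\ge V_s$.
So $(X_t)$ has the same variances as $(\mathsf B(V_t))$, and covariances at least as large.
Since $H_g$ is increasing in $x$, the bound follows from Slepian's inequality and Ville's inequality for $H_g(\mathsf B(v),v)$.

\subsubsection*{Necessity}
\textit{A schedule.}
Suppose $\Sigma(a,a')<\Sigma(a,a)$ for some $a<a'$.
Then $\Sigma(a,a)>0$, and after rescaling we may assume $\Sigma(a,a)=1$. Put $c=1-\Sigma(a,a')>0$.
Take $g=m$ for an integer $m$, and change one unit per look.
First bring $m$ units to age $a$. Then advance them, in the same order, to age $a'$. After that, keep adding new units at age $a$.

The process $(X_j/\sqrt m)_j$ has the law of $(Y(j/m))_j$, where
\[
Y(s)=\begin{cases}\mathsf B(s),&0\le s\le1,\\ \mathsf B(1)+\mathsf C(s-1),&1\le s\le2,\\ Y(2)+\mathsf B'(s-2),&s\ge2.\end{cases}
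\]
Here $(\mathsf B,\mathsf C)$ is a two-dimensional Brownian motion whose value at time one has the law of $(\psi_1(a),\psi_1(a')-\psi_1(a))$, so $\Cov(\mathsf B(s),\mathsf C(s))=-cs$.
The standard Brownian motion $\mathsf B'$ is independent of it.
The statistic at look $j$ is $L(j/m)$, where $L(s)=H_1(Y(s),\Var Y(s))$ is continuous.

Let $\tau=\inf\{s:L(s)>\alpha^{-1}\}$, and let $\tau_m$ be the first multiple of $1/m$ at which $L>\alpha^{-1}$.
By continuity $\tau_m\to\tau$, so it suffices to show that $\P[\tau<\infty]>\alpha$.
After time $2$, $L$ is a continuous martingale that tends to zero. Therefore
\[
\P[\tau<\infty]=\alpha\,\E L(\tau\wedge2).
\]
On $[0,2]$ we have $L\le2\exp[Y^2/\{2(1+\Var Y)\}]$, and the variance of $Y/\sqrt{1+\Var Y}$ is bounded away from one.
By Gaussian concentration \citep{borell}, $\sup_{[0,2]}L$ is integrable.
Thus $\E L(\tau_m\wedge2)\to\E L(\tau\wedge2)$, and it remains to bound $\E L(\tau_m\wedge2)-1$ below by a positive constant.

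\textit{The drift.}
Let $Q_j^\lambda$ have density $\exp\{\lambda Y(j/m)-\lambda^2\Var Y(j/m)/2\}$.
It shifts the mean of $Y(s)$ to $\lambda\Cov(Y(s),Y(j/m))$. Telescoping gives
\begin{equation}
\label{eq:drift}
\E L(\tau_m\wedge2)-1=\int\sum_{j=0}^{2m-1}\big\{Q_{j+1}^\lambda[\tau_m>j/m]-Q_j^\lambda[\tau_m>j/m]\big\}\,dF_1(\lambda).
\end{equation}
The terms with $j<m$ vanish, because $\mathsf B$ has independent increments.
Now let $j=m+i$ with $0\le i<m$.
Passing from $Q_j^\lambda$ to $Q_{j+1}^\lambda$ lowers the mean of $Y(s)$ by $\lambda c/m$ at grid points in $(i/m,j/m]$, and leaves it unchanged at earlier grid points.
Let $u(s)$ be the positive continuous function with $H_1(u(s),\Var Y(s))=\alpha^{-1}$, and put
\[
f(x)=Q_j^\lambda\big[Y(s)\le u(s)+x1\{s>i/m\}\text{ at all grid points }s\le j/m\big].
\]
The $j$th term of \eqref{eq:drift} is $f(\lambda c/m)-f(0)\ge0$.
The event defining $f$ is jointly convex in the path and $x$, and Gaussian measures are log-concave, so $f$ is log-concave \citep{prekopa}.
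If $f(0)>0$ and $0\le x\le1$, it follows that
\begin{equation}
\label{eq:logconcave}
f(x)-f(0)\ge xf(0)\log\{f(1)/f(0)\}\ge xf(0)\{f(1)-f(0)\}.
\end{equation}

\textit{A uniform lower bound.}
Choose $\delta\in(0,1/2)$ with $|u(1+s)-u(1)|\le1/4$ for $0\le s\le\delta$. Define
\begin{align*}
\mathcal E&=\{|\mathsf C|<1/4\text{ and }\mathsf B<u\text{ on }[0,\delta]\},\\
\mathcal E_0&=\mathcal E\cap\{\mathsf B<u\text{ on }[0,1],\ \mathsf B(1)<u(1)-1/2\},\\
\mathcal E_1&=\mathcal E\cap\{\mathsf B<u+1/2\text{ on }[0,1],\ \mathsf B(1)>u(1)\}.
\end{align*}
Both $\mathcal E_0$ and $\mathcal E_1$ have positive probability.
Indeed, $(\mathsf B,\mathsf C)$ stays in any given ball about the origin on $[0,\delta]$ with positive probability, and the later increments of $\mathsf B$ are independent of this and have full support.
For $i/m\le\delta$,
\[
f(0)\ge Q_j^\lambda[\mathcal E_0],\qquad f(1)-f(0)\ge Q_j^\lambda[\mathcal E_1].
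\]
By the Cauchy--Schwarz inequality, $Q_j^\lambda[\mathcal A]\ge\P[\mathcal A]^2\exp\{-\lambda^2\Var Y(j/m)\}$ for any event $\mathcal A$.
So both lower bounds exceed a positive constant, uniformly over $m$, $i/m\le\delta$ and $\lambda\le1$.
By \eqref{eq:logconcave}, for $m\ge c$ and $\lambda\le1$, at least $\delta m$ terms of \eqref{eq:drift} are at least $c'\lambda/m$, where $c'>0$ does not depend on $m$.
All other terms are nonnegative. Hence
\[
\E L(\tau_m\wedge2)-1\ge c'\delta\int_0^1\lambda\,dF_1(\lambda)>0
\]
for all large $m$, as required. \qed

\end{document}
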